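# Well-Posed Local Boundary Value Problems for General Elliptic Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Atiyah–Bott obstruction does not prevent the existence of well-posed local boundary value problems if a finite loss of derivatives is allowed. On a compact manifold of dimension three or four with orientable boundary, every elliptic differential operator has differential boundary conditions that give a Fredholm problem on smooth sections. In higher dimensions this holds for all operators of sufficiently large rank. The index can be prescribed. In dimension two the obstruction persists.

**Keywords:** elliptic operators, local boundary conditions, Atiyah–Bott obstruction, loss of derivatives, foliations, $K$-theory

**AMS classification:** Primary 58J32, Secondary 35J58, 58J40, 19K56

## Introduction

This paper concerns the existence of boundary value problems for an elliptic differential operator $D$ on a compact manifold $M$. Atiyah and Bott [2] found a topological obstruction to boundary conditions of Shapiro–Lopatinskii type. It is nonzero, and has infinite order, for the chiral Dirac operator and the signature operator. Savin, Sternin, and Schulze [16] derive the obstruction from a homotopy classification of boundary value problems. For operators that violate the Atiyah–Bott condition they use the problems in subspaces of [4, 17], which are nonlocal.

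The obstruction is usually read as saying that such operators have no well-posed local problems. What it excludes is the Fredholm property with the full elliptic gain of derivatives. Its $K$-homological form [5] also rests on a compactness assumption. Well-posedness in Hadamard's sense asks for less: solvability in smooth sections, up to finite dimensions, with a fixed finite loss of derivatives. For this notion we prove the following, assuming that $\partial M$ is orientable.

*If $\dim M$ is $3$ or $4$, then every elliptic differential operator on $M$ has a well-posed problem with differential boundary conditions. If $\dim M\ge5$, the same is true whenever the product of the order and the rank of the operator exceeds a constant depending only on $\partial M$. In both cases the index can be any integer. If $\dim M=2$, such a problem exists only under the Atiyah–Bott condition.*

Thus the obstruction, which is a stable invariant, disappears in every dimension greater than two. For example, the chiral Dirac operator and the signature operator on the four-dimensional ball have uniquely solvable local boundary value problems. The new phenomenon occurs for even-dimensional $M$, since in odd dimensions the classical obstruction vanishes on an orientable boundary. We do not settle the cases of small rank in dimensions $\ge5$ and of nonorientable boundary.

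Several earlier results are close to ours. Savin and Sternin [15] showed that if the boundary is fibered and the conditions may be nonlocal along the fibers, then only the image of the obstruction on the base survives. We use a similar mechanism, but our boundary need not fiber, and only the inverse of our problem is nonlocal. Epstein [9] constructed subelliptic problems for Dirac operators whose symbol degenerates on one ray in each cotangent space. His conditions contain a nonlocal Szegő projection. Fredholm local problems that violate the Shapiro–Lopatinskii condition have long been studied; see [12] and the references there.

The paper is organized as follows. Section 1 introduces an equivalence relation between pseudodifferential subspaces, defined by operators that degenerate in finitely many directions and are invertible with a loss of derivatives. In Section 2 we show that an equivalence between the space of Cauchy data and a space of sections can be realized by differential boundary conditions. Section 3 contains three analytic lemmas. In Section 4 we construct the equivalences, using a foliation when the boundary is three-dimensional and a loop of immersed hypersurfaces in general. The main theorems are stated and proved in Section 5.

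## 1. Local boundary value problems

### 1.1. Basic definitions

Let $M$ be a compact connected manifold with nonempty boundary $X$, and put $n=\dim X$. Let $D:C^\infty(M,E)\to C^\infty(M,F)$ be an elliptic differential operator of order $m\ge1$. With $t$ a normal coordinate and $D_t=-i\partial_t$, put $ju=(u,D_tu,\dots,D_t^{m-1}u)|_X$. A *local boundary value problem* is a system
$$
Du=f,\qquad Bju=g\in C^\infty(X,G),\tag{1}
$$
where $G$ is a vector bundle and $B=(B_0,\dots,B_{m-1})$ is a differential operator on $X$ of any order.

**Definition 1.** Problem (1) is *well posed* if the operator
$$(D,Bj):C^\infty(M,E)\to C^\infty(M,F)\oplus C^\infty(X,G)$$
has finite-dimensional kernel and cokernel, and there is a number $\ell$ such that
$$
\|u\|_s\le C_s\big(\|Du\|_{s+\ell}+\|Bju\|_{s+\ell}+\|u\|_0\big)\qquad\text{for all } s\ge m.\tag{2}
$$

We write $\Psi^k$ for the classical pseudodifferential operators on $X$ and regard their principal symbols as functions on the unit cosphere bundle $\pi:S^*X\to X$. An arbitrary operator has *order* $\ell$ if it maps $H^s$ continuously to $H^{s-\ell}$ for all real $s$. The sign $\equiv$ means equality modulo smoothing operators. In every bundle we put $\Lambda=(1+\nabla^*\nabla)^{1/2}$.

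A *projection* is an operator $P\in\Psi^0$ with $P^2\equiv P$. We write $Q:P\to P'$ if $Q\equiv P'QP$. A *parametrix* of $Q$ is an operator $R$ of some finite order such that
$$RQ\equiv P,\qquad QR\equiv P'.$$
It is not required to be pseudodifferential or even pseudolocal.

Let $L_\pm(D)\subset\pi^*E^m$ be the bundles of initial data of solutions of $\sigma(D)(x,\xi,D_t)u=0$ that decay as $t\to\pm\infty$. Let $p$ be the projection onto $L_+(D)$ along $L_-(D)$. The substitution $t\mapsto-t$ gives
$$
L_+(x,-\xi)=\epsilon L_-(x,\xi),\qquad \epsilon=\operatorname{diag}(1,-1,1,\dots).\tag{3}
$$
In particular, $\operatorname{rank}L_+(D)=\frac m2\operatorname{rank}E$ for $n\ge2$.

We use the following results of Seeley [18]. The normalized Cauchy data $(\Lambda^{-i}D_t^iu|_X)_{i<m}$ of smooth solutions of $Du=0$ form the range $H$ of the Calderón projection $P_D\in\Psi^0$, and $\sigma(P_D)=p$. The solutions of $Du=0$ and of $D^*v=0$ with zero Cauchy data form finite-dimensional spaces $Z$ and $Z^*$. The range of $D$ is the annihilator of $Z^*$. On this range $D$ has a right inverse gaining $m$ derivatives, and there is a Poisson operator recovering a solution modulo $Z$ from its Cauchy data. These facts give the usual reduction to the boundary.

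**Proposition 1.** *If the operator*
$$Q_B=(B_0,B_1\Lambda,\dots,B_{m-1}\Lambda^{m-1})P_D:\ P_D\to1_G$$
*has a parametrix, then problem (1) is well posed. Its index is $\operatorname{ind}(Q_B|_H)+\dim Z-\dim Z^*$.*

### 1.2. Example

On the half-cylinder $[0,\infty)\times\mathbb T^3$, consider the Dirac operator $D=\partial_t+A$ twisted by a flat line bundle. On the Fourier mode $(\eta_1,\eta_2,\tau)\in\mathbb Z^3$, let
$$
A=\begin{pmatrix}\tau&\bar z\\ z&-\tau\end{pmatrix},\qquad z=\eta_1+\tfrac12+i\eta_2 .
$$
The restriction of $L_+(D)$ to each cosphere is the Hopf bundle, so the Atiyah–Bott condition fails. The initial data of decaying solutions are the multiples of $(\lambda+\tau,z)$, where $\lambda^2=\tau^2+|z|^2$. Since $|z|\ge\frac12$, they satisfy $|u_1|\le4\lambda|u_2|$. Hence the local condition $u_2|_{t=0}=g$ determines a decaying solution with a loss of one derivative.

The boundary symbol vanishes on the ray $\eta=0$, $\tau>0$. The problem is solvable because the Cauchy–Riemann operator $z$ on the two-dimensional tori is invertible. We shall reproduce this effect on boundaries that do not fiber.

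### 1.3. Equivalence of subspaces

A *weight* is a finite product $w=\prod w_j$ of functions on $S^*X$ of the form
$$
w_j=1-\varphi_j(x)+\varphi_j(x)\,|\xi\wedge\alpha_j(x)|^2 .
$$
Here $0\le\varphi_j\le1$ is smooth, and $\alpha_j$ is a unit $1$-form defined near $\operatorname{supp}\varphi_j$. A weight has finitely many zeros in each cosphere.

**Definition 2.** Bundles $L,L'$ of equal rank on $S^*X$ are *equivalent*, written $L\approx L'$, if there are projections with $\operatorname{Im}\sigma(P)\cong L$ and $\operatorname{Im}\sigma(P')\cong L'$ and an operator $Q:P\to P'$ in $\Psi^0$ that has a parametrix and satisfies
$$
|\sigma(Q)v|\ge c\,w\,|v|,\qquad v\in\operatorname{Im}\sigma(P),\tag{4}
$$
for some weight $w$ and some $c>0$.

Projections with isomorphic symbol bundles are related by an elliptic operator. Thus the choice of $P,P'$ is immaterial, and isomorphic bundles are equivalent. Passing to adjoints, compositions, and direct sums shows that $\approx$ is an equivalence relation compatible with direct sums.

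## 2. Reduction to differential boundary conditions

### 2.1. The reduction theorem

An operator as in Definition 2 need not keep its parametrix under a small perturbation. We therefore combine polynomial approximation with interpolation at the zeros of the weight.

**Theorem 1.** *If $L_+(D)\approx\pi^*G$, then there is a differential operator $B$ such that $Q_B$ has a parametrix.*

*Proof.* Take $Q:P_D\to1_G$ as in Definition 2, with symbol $q$ and a parametrix $R$ of order $\ell\ge0$. Fix an integer $N\ge4(\ell+1)$.

STEP 1. Let $\mathcal P\subset C^\infty(S^*X)$ be the algebra of fiberwise polynomials. Let $J_j\subset\mathcal P$ be the ideal generated by $1-\varphi_j$ and by the products $\varphi_jg$, where $g$ is a quadratic form vanishing at $\alpha_j$. For a function $a$ that is even in $\xi$, write
$$
a=\varphi_j\,a(x,\alpha_j)+(1-\varphi_j)a+\varphi_j\big(a-a(x,\alpha_j)\big).
$$
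Hadamard's lemma on the projective cotangent bundle gives $a\in\mathcal P+J_jC^\infty$. Odd functions are sums of products of even and linear functions, so $C^\infty=\mathcal P+J_jC^\infty$. Iterating this identity, we obtain
$$C^\infty=\mathcal P+J^NC^\infty,\qquad J=\Big(\prod J_j\Big)^2 .$$
Every element of $J$ is $O(w)$. Thus every smooth even or odd function has the form
$$
a=a_0+\sum g_ia_i ,\tag{5}
$$
where $a_0$ is a polynomial of the same parity and each $g_i$ is a product of $N$ even elements of $J$. By the Weierstrass theorem, we can make the $a_i$ uniformly as small as we wish, keeping the $g_i$ fixed. The same holds for sections of a bundle lifted from $X$.

STEP 2. Let $b:L_+(D)\to\pi^*G$ be any homomorphism and $\nu\ge0$ an integer. By (3), the formula
$$
\beta(\xi)=b(\xi)p(\xi)+(-1)^\nu b(-\xi)p(-\xi)\epsilon
$$
extends $b$ to $\pi^*E^m$. Its $i$th component has parity $(-1)^{\nu+i}$. A polynomial of this parity is the restriction to $S^*X$ of a homogeneous polynomial of degree $2k-\nu-i$, for every large $k$. So the polynomial part of $\beta$ in (5), multiplied by $p$, is the principal symbol of an operator $\Lambda^{-2k}Q_B\in\Psi^{-\nu}$.

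The operators $\Lambda^{-2k}Q_B$, with $k$ and $B$ arbitrary, form a vector space, because $\Lambda^2$ is differential. Apply the above construction to $q$ and then to the principal symbols of the successive remainders. After finitely many steps we obtain
$$
\Lambda^{-2k}Q_B=Q+K_0+K_1 .
$$
Here $K_1\equiv K_1P_D$ has order $-\ell-1$. The operator $K_0$ is a finite sum of products $\widehat g_1\cdots\widehat g_NAP_D$ of elements of $\Psi^0$, in which each $\widehat g_i$ has scalar principal symbol belonging to $J$. Moreover, we can arrange that $e=\sigma(K_0)$ satisfies $|e|\le cw/2$.

STEP 3. We use the symbol classes $S^\mu=S^\mu_{3/4,1/4}$. Let $0\le\phi\le1$ be a smooth function of $w|\xi|^{1/4}$ that vanishes when the argument is at most $1$ and equals $1$ when it is at least $2$. Then $\phi\in S^0$. On $\operatorname{supp}(1-\phi)$, the complete symbol of each $\widehat g_i$ satisfies the estimates of $S^{-1/4}$. By the composition formula, $(1-\operatorname{Op}\phi)K_0$ has order $-N/4\le-\ell-1$.

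On $\operatorname{supp}\phi$, the inverse $q^{-1}:\pi^*G\to L_+(D)$ satisfies the estimates of $S^{1/4}$, by (4). Suppose that $A\equiv AP_D$ has a symbol $a\in S^\mu$ supported in $\operatorname{supp}\phi$. Then $A-\operatorname{Op}(aq^{-1})Q$ has the same properties with $\mu-\frac14$ in place of $\mu$.

We apply this division repeatedly, starting from $A=(\operatorname{Op}\phi)K_0$. As the first quotient we take $\phi eq^{-1}$. Since $|e|\le cw/2$, it belongs to $S^0$ and has norm at most $\frac12$. The first remainder therefore has order $-\frac12$, and all later quotients have negative order. It follows that
$$
\Lambda^{-2k}Q_B\equiv(1+W)Q+K\equiv(1+W+KR)Q,
$$
where $1+W\in\operatorname{Op}S^0$ is elliptic and $K\equiv KP_D$ has order $-\ell-1$. Since $KR$ has order $-1$, the factor $1+W+KR$ has a parametrix of order zero. Hence $Q_B$ has a parametrix. ∎

### 2.2. Clutching

Equivalences will be obtained by cutting out a part of the characteristic set of an invertible operator.

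Let $T\in\Psi^0$ act from a bundle $V$ to a bundle $V'$ of the same rank. Let $\Sigma\subset\Omega\subset S^*X$, with $\Sigma$ compact and $\Omega$ open, and let $T$ be elliptic in $\Omega\setminus\Sigma$. Choose $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$ and $\psi=1$ near $\Sigma$. Define a subbundle of $\pi^*(V\oplus V')$ by
$$
L_T=\{(\psi v,\,(1-\psi)\sigma(T)v):v\in V\}\ \text{ over }\Omega,\qquad L_T=\pi^*V'\ \text{ off }\operatorname{supp}\psi .
$$
It is obtained by gluing $\pi^*V$ near $\Sigma$ to $\pi^*V'$ elsewhere by means of $\sigma(T)$.

**Lemma 1.** *Suppose that $T$ has a parametrix. Then there are a projection $P$, whose symbol is the orthogonal projection onto $L_T$, and an operator $Q:P\to1_{V'}$ in $\Psi^0$ with a parametrix, such that $P$ and $Q$ equal $1_{V'}$ microlocally off $\operatorname{supp}\psi$ and*
$$
\sigma(Q)\big(\psi v,(1-\psi)\sigma(T)v\big)=(\psi^2+1-\psi)\,\sigma(T)v .\tag{6}
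$$
*In particular, if $|\sigma(T)v|\ge cw|v|$ on $\operatorname{supp}\psi$ for a weight $w$, then $L_T\approx\pi^*V'$.*

*Proof.* The asymptotic construction of a projection from its symbol is microlocal. So we can take $P$ equal to $1_V$ microlocally near $\Sigma$ and to $1_{V'}$ off $\operatorname{supp}\psi$. Put $Q=(\widehat\psi T,1)P$, where $\widehat\psi$ has symbol $\psi$, is microsupported in $\operatorname{supp}\psi$, and equals $1$ microlocally near $\Sigma$. Then (6) holds, $Q$ is elliptic off $\Sigma$, and $Q$ equals $T$ microlocally in a neighborhood of $\Sigma$.

Let $\omega$ denote cutoffs in $V$ and $V'$ that are microsupported in this neighborhood and equal $1$ near $\Sigma$. The operator $T\omega-\omega T$ is microsupported in $\Omega\setminus\Sigma$. Hence $T\omega-\omega T\equiv C_1T\equiv TC_2$, with pseudodifferential $C_1,C_2$ microsupported there. For a parametrix $T^{-1}$ we get
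$$
Q\,\omega T^{-1}\equiv\omega+C_1,\qquad T^{-1}\omega\,Q\equiv(\omega-C_2)1_V .
$$
The right-hand sides are pseudodifferential, and near $\Sigma$ they equal $1_{V'}$ and $P$, respectively. The errors are microsupported where $Q$ is elliptic, so pseudodifferential corrections remove them. This gives a right and a left parametrix, and hence a two-sided one. ∎

## 3. Degenerate operators with parametrices

### 3.1. Regularity and invertibility

The first lemma adapts the method of almost commuting vector fields of Boas and Straube [6].

**Lemma 2.** *Let $A$ be a first-order differential operator on a closed manifold whose principal symbol $a$ is, at each point, either invertible or zero. Assume that:*

1. *$\|u\|_0\le C(\|Au\|_0+\|u\|_{-1})$ for smooth $u$, and the same holds for $A^*$;*
2. *for every $\varepsilon>0$ there is a positive function $\lambda(x,\xi)$, homogeneous of degree one, such that the Poisson bracket satisfies $|\{a,\log\lambda\}|\le\varepsilon$ on the set $a=0$.*

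*Then $A$ has a parametrix of order zero, and the kernels of $A$ and $A^*$ consist of smooth sections. If both kernels vanish, then $A^{-1}$ has order zero.*

*Proof.* Fix $s$, and let $\Lambda_\lambda$ be a positive invertible operator with symbol $\lambda$. Then $\Lambda_\lambda^sA\Lambda_\lambda^{-s}=A+C$, where $C\in\Psi^0$ and $|\sigma(C)|\le|s|\varepsilon$ on the set $a=0$. By ellipticity elsewhere, $C=C_1+C_2A+C_3$ with $|\sigma(C_1)|\le2|s|\varepsilon$ and $C_2,C_3\in\Psi^{-1}$. For small $\varepsilon$, assumption 1 gives
$$\|u\|_s\le C_s(\|Au\|_s+\|u\|_{s-1}).$$

By Friedrichs' lemma, smooth sections form a core for the maximal realization of $A$ in $H^s$. This realization is therefore semi-Fredholm. It is similar to the operator $\Lambda^sA\Lambda^{-s}$ in $L^2$, which differs from $A$ by a bounded operator depending continuously on $s$. So its index is independent of $s$, and it is finite by assumption 1.

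As $s$ increases, the dimension of the kernel cannot increase and that of the cokernel cannot decrease. Hence both are constant. The kernels of $A$ and $A^*$ are thus smooth, and the generalized inverse is bounded in every $H^s$. ∎

**Lemma 3.** *Let $A_\theta$, $\theta\in S^1$, be a smooth family of Dirac type operators on the connected fibers of a bundle over $S^1$. The fibers are closed, or have cylindrical ends on which the operators are translation invariant and independent of $\theta$. If the $A_\theta:H^1\to L^2$ are Fredholm of index zero, then they all become invertible after adding a compactly supported bundle homomorphism.*

*Proof.* Fix $\theta$, and let $u\in\ker A_\theta$ and $v\in\ker A_\theta^*$ be nonzero. By unique continuation, both are nonzero at some point. Hence $\langle au,v\rangle\ne0$ for some compactly supported homomorphism $a$. For small $z\ne0$, the operator $A_\theta+za$ has a smaller kernel. Repeating this makes $A_\theta$ invertible.

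By compactness, there are homomorphisms $a_1,\dots,a_k$ on the total space such that, for each $\theta$, the holomorphic family $A_\theta+\sum z_ia_i$, $z\in\mathbb C^k$, has an invertible member. Locally, the noninvertible members are the zeros of a smooth determinant $d(\theta,z)$. It is holomorphic in $z$ and not identically zero for any fixed $\theta$. At each zero, some derivative $\partial_z^\beta d$ vanishes and has nonzero $z$-gradient. Thus the zeros lie in countably many submanifolds of real codimension two in $S^1\times\mathbb C^k$. Their projection to $\mathbb C^k$ has measure zero, and any other $z$ will do. ∎

### 3.2. An operator of index one

**Lemma 4.** *If $n\ge2$, there is a scalar differential operator on $X$ that equals $1$ outside a given ball, has a parametrix, and has index $1$ on $C^\infty(X)$.*

*Proof.* We work in a shell $S^{n-1}\times\mathbb R_t$ inside the ball. Let $\Delta\ge0$ be the Laplacian of the sphere, scaled so that its nonzero eigenvalues are at least $2$. Choose smooth functions of $t$ as follows.

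- The function $\rho\ge0$ is positive exactly on $(0,1)$.
- The function $\varphi\ge0$ has compact support and equals $1$ on $[-2,2]$.
- The complex function $c$ satisfies $|c|\le1$ and $c(0)=-1$, equals $1$ off $(-1,1)$, and has no zeros off $(0,1)$.

Put $T=\varphi\Delta+\rho\partial_t+\rho'/2+c$. On the eigenspace of $\Delta$ with eigenvalue $\mu$, this is an ordinary differential operator $T_\mu$. For $\mu\ne0$ we have $\operatorname{Re}T_\mu\ge1$.

Off $(0,1)$, the operator $T_0$ is multiplication by an invertible function. On $(0,1)$, it is unitarily equivalent to $d/dy+c$ on the line, where $dy=dt/\rho$ and $c\to\pm1$ as $y\to\pm\infty$. So $T_0$ has index $1$ in $L^2$. Apply Lemma 2 on a large circle with $\lambda=|\tau|$, noting that $\rho'=0$ where $\rho=0$. It shows that $T_0$ has a parametrix and that each $T_\mu^{-1}$, $\mu\ne0$, has order zero.

Fix an integer $k\ge0$. For large $\mu$ and $u$ supported in $(-2,2)$, integration by parts gives $\|u\|_i\le\|T_\mu u\|_i$ for $i\le k$. Off $[-1,1]$, the inverse is multiplication by $(1+\mu\varphi)^{-1}$. The $i$th derivative of this function is $O(\mu^{i/2})$, because $|\varphi'|^2\le C\varphi$. Hence $\bigoplus_{\mu\ne0}T_\mu^{-1}$ is bounded in $H^k(S^{n-1}\times\mathbb R)$. The same holds for its adjoint, so it has order zero. ∎

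## 4. The classification of subspaces

In this section $X$ is closed, connected, and oriented. We use the theorem of Alexander [1] and Quinn [14] that such a manifold of odd dimension $n\ge3$ is an *open book*. This means that there is a nonempty submanifold of codimension two with trivial normal bundle, the binding, whose complement fibers over $S^1$ by a map $\theta$ equal to the normal angle near the binding. The closures of the fibers are the pages. They are connected.

### 4.1. Three-dimensional manifolds

**Theorem 2.** *If $n=3$, every bundle on $S^*X$ is equivalent to a bundle lifted from $X$.*

*Proof.* STEP 1. We take the classical foliation of an open book (cf. [13]), with its compact leaves thickened. Near each binding circle, use coordinates $(r,\theta,\varphi)$, $r\le3$, where $\varphi$ runs along the binding. Take the metric $dr^2+f(r)^2d\theta^2+d\varphi^2$, with $f=r$ near $0$ and $f=1$ for $r\ge\frac12$. Extend it to $X$ so that $|d\theta|=1$ outside these solid tori.

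Let $\mu(r)\in[0,\pi/2]$ vanish for $r\le\frac12$ and near $r=3$, and equal $\pi/2$ exactly on $[1,2]$. Put $\kappa=\cos\mu$, extended by $1$. Define a unit form $\alpha$ and an orthonormal frame of its kernel by
$$
\begin{array}{llll}
\alpha=\kappa\,d\varphi+\sin\mu\,dr,& e_1=\kappa\partial_r-\sin\mu\,\partial_\varphi,& e_2=f^{-1}\partial_\theta& (r\le2),\\[2pt]
\alpha=\kappa\,d\theta+\sin\mu\,dr,& e_1=-\partial_\varphi,& e_2=\sin\mu\,\partial_\theta-\kappa\partial_r& (r\ge1),
\end{array}
$$
and $\alpha=d\theta$ elsewhere. We choose the direction of $\varphi$ so that the frame agrees with the orientation of the pages.

The form $\alpha/\kappa$ is closed where $\kappa>0$. The leaves of $\ker\alpha$ are planes with a cylindrical end for $r<1$, tori for $1\le r\le2$, and pages with cylindrical ends elsewhere. The planes and the pages form bundles over circles.

STEP 2. We claim that every line bundle carries a leafwise Cauchy–Riemann operator, with a suitable zero-order term, whose inverse on $X$ has order zero.

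Trivialize the bundle over the solid tori, and put there
$$A=e_1+ie_2+a(r).$$
Here $a=0$ near $r=0$ and $a=-\frac12+i\beta(r)$ for $r\ge\frac12$. The real function $\beta$ vanishes for $r\le1$ and is a noninteger constant for $r\ge2$. Extend $A$ to a leafwise Cauchy–Riemann operator on $X$. We consider the three kinds of leaves.

On a torus, the eigenvalues of $A$ have real parts in $\mathbb Z+\frac12$. So $\|A^{-1}\|\le2$.

On a plane, let $l$ be the distance from the center. On the mode $e^{ik\theta}$ we have $A=\partial_l-k/f+a$. Since $k+\frac12\ne0$, the operator $A$ is Fredholm. Solutions of $Au=0$ behave like $l^k$ at $0$ and like $e^{(k+1/2)l}$ at infinity. Solutions of $A^*v=0$ behave like $l^{-k-1}$ and $e^{-(k+1/2)l}$. None is bounded at both ends, so $A$ is invertible.

On an end of a page, $A=i(e_2+\frac i2+i\partial_\varphi+\beta)$. The tangential operator $i\partial_\varphi+\beta$ has simple spectrum $\mathbb Z+\beta$. Thus $A$ is Fredholm, and its index changes by one each time $\beta$ crosses an integer [4]. Choose $\beta$ so that the index is zero, and apply Lemma 3.

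Now the leafwise inverses are uniformly bounded. Where $\kappa>0$, the volume form of $X$ is $\kappa$ times the product of the leaf area and the invariant transverse measure $\alpha/\kappa$. So $A'=\kappa^{-1/2}A\kappa^{1/2}$ is unitarily equivalent there to the direct integral of the operators on the leaves. The difference $A'-A$ equals $\kappa'/2$ for $r<1$ and $-i\kappa'/2$ for $r>2$. Hence $A'$ extends smoothly by $A$ over the tori, and $A'$ and its adjoint are bounded below in $L^2(X)$.

It remains to check assumption 2 of Lemma 2. The symbol of $A'$ vanishes on the multiples of $\alpha$. There $\kappa|\xi|$ is invariant under leafwise flows when $\kappa>0$, and $|\xi|$ is invariant when $\kappa=0$. For $\lambda=(\kappa+\delta)|\xi|$ we obtain
$$
|\{\sigma(A'),\log\lambda\}|=\frac{|\kappa'|\,\delta}{\kappa+\delta}\le C\sqrt\delta ,
$$
since $|\kappa'|^2\le C\kappa$. Lemma 2 proves the claim.

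STEP 3. Let $L$ be a bundle of rank $k$ on $S^*X$, and let $V,V'$ be its restrictions to the sections $\alpha,-\alpha$. Then $L$ is determined by a clutching isomorphism $g:\pi^*V\to\pi^*V'$ on the bundle of equators, which we identify with the unit covectors of the leaves.

Call a clutching map *elementary* if, up to bundle isomorphisms over $X$, it is the Cauchy–Riemann symbol on a line subbundle and the identity on a complement. We claim that $g$ is homotopic to a product of elementary maps and their adjoints.

Every bundle on a three-manifold has a line summand. After multiplying $g$ by such maps, we may therefore assume that $\det g$ has the same winding number as an elementary map. Then $g$ is a section of a bundle with fiber $U(k)\times\Omega SU(k)$. The elementary maps form a subbundle with fiber $U(k)\times\mathbb{CP}^{k-1}$. Up to homotopy, $\Omega SU(k)$ is obtained from $\mathbb{CP}^{k-1}$ by attaching cells of dimension at least four [7]. Since $n=3$, the section deforms into the subbundle. The inverse of an elementary map is homotopic to its adjoint, and the claim follows.

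Let $T$ be the corresponding product of operators $\Lambda^{-1}A'\oplus1$, their adjoints, and bundle isomorphisms. By Step 2, it has an inverse of finite order. Its symbol is bounded below by a constant times a power of $|\xi\wedge\alpha|$. Take for $\Sigma$ the section $\alpha$ and for $\Omega$ the hemispheres around it. Then $L\cong L_T\approx\pi^*V'$ by Lemma 1. ∎

### 4.2. Loops of hypersurfaces

In higher dimensions we replace the foliation by a moving closed hypersurface.

**Lemma 5.** *Let $n\ge3$ be odd. There are a closed connected oriented $(n-1)$-manifold $Y$, an orientation-preserving diffeomorphism $h$ of $Y$, and a smooth family of immersions $i_\theta:Y\to X$ with $i_{\theta+1}=i_\theta h$, such that $i_0$ embeds $Y$ as the boundary of a domain and the induced map from the mapping torus to $X$ has degree $\pm1$.*

*Proof.* Take an open book with page $W$. The Milnor fibration of $\sum z_i^2$ is an open book on $S^n$ whose page has Euler characteristic $0$ or $2$. The connected sum with it changes the parity of $\chi(W)$. So we may assume that $\chi(W)$ is even.

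Two opposite pages form a hypersurface $i:Y\hookrightarrow X$, the double of $W$. It divides $X$ into halves $X_\pm$. Identify $X_+$ with $W\times[-1,1]$, with corners rounded, and let $\varrho$ be the reflection of $Y$ in the last coordinate. We claim that $i$ and $i\varrho$ are regularly homotopic in a small neighborhood of $X_+$. By the Smale–Hirsch theorem [10], it suffices to join their differentials through bundle monomorphisms.

Both differentials take values in the pullback $\mathcal T$ of $TW\oplus\mathbb R$ to $Y$. Let $e$ be the unit vector of the last summand, $\nu$ the unit normal of $Y$, and $r_e,r_\nu$ the corresponding reflections. Then
$$d(i\varrho)=r_er_\nu\,di .$$
So we must deform the section $r_er_\nu$ of $SO(\mathcal T)$ to the identity.

By obstruction theory, $\nu$ can be deformed to agree with $e$ off a disc, where it gives a map $S^{n-1}\to S^{n-1}$ of some degree $d$. The Euler numbers of $\nu^\perp$ and $e^\perp$ differ by $\pm2d$. They are $\chi(Y)=2\chi(W)$ and $0$, the latter because $e^\perp$ is lifted from $W$. Hence $d$ is even. The map $S^{n-1}\to SO(n)$, $v\mapsto r_er_v$, is invariant under the antipodal map, which has degree $-1$. Its class therefore has order at most two, and the claim follows.

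Follow this regular homotopy by an isotopy of $X$ that turns the pages through the angle $\pi$. The isotopy exchanges $X_+$ and $X_-$, so it reverses the orientation of $Y$, as does $\varrho$. We arrive at $ih$ with $h$ orientation preserving. A point in the middle of $X_-$ is missed by the first homotopy and is crossed exactly once, transversally, by the second. Thus the degree is $\pm1$. ∎

### 4.3. Odd-dimensional manifolds

**Theorem 3.** *If $n\ge3$ is odd, there is a number $r_0(X)$ such that every bundle of rank at least $r_0(X)$ on $S^*X$ is equivalent to a bundle lifted from $X$.*

*Proof.* STEP 1. We approximate the motion in Lemma 5 by a zigzag of forward and backward motions, in the spirit of the theory of folded maps [8]. Let $\nu_\theta$ be the unit normal of $i_\theta$. Let $U$ be the disjoint union of $2k$ copies $U_j$ of $Y\times(-1,2)$. Define $\iota:U\to X$ on $U_j$ by
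$$
\iota(y,t)=\exp_{i_\theta(y)}\big(\varepsilon t\,\nu_\theta(y)\big),\qquad\theta=\theta_j(t).
$$
The function $\theta_j$ is constant for $t\le\frac13$ and for $t\ge\frac23$, and $\theta_j'=O(1/k)$. It goes from $(j-1)/2k$ to $j/2k$ for odd $j$, and from $j/2k$ to $(j-1)/2k$ for even $j$. For small $\varepsilon$ and then large $k$, the map $\iota$ is a local diffeomorphism, with the same orientation sign on all the $U_j$.

The maps on $U_j$ and $U_{j+1}$ agree for $t\ge\frac23$ if $j$ is odd, and for $t\le\frac13$ if $j$ is even. Here $U_{2k}$ is matched with $U_1$ by $h$. This defines a free involution $\gamma$ of $U^0=\{t\notin[\frac13,\frac23]\}$ with $\iota\gamma=\iota$.

The pieces $0\le t\le1$, glued by $\gamma$, form the mapping torus. On it $\iota$ is homotopic to the map of Lemma 5. Hence, for generic $x\in X$,
$$
\sum_j(-1)^j\,\#\{z\in U_j:\ 0<t<1,\ \iota(z)=x\}=\pm1 .\tag{7}
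$$

STEP 2. Let $S$ be a Clifford module on $X$, with $c(\xi)^*=c(\xi)$ and $c(\xi)^2=|\xi|^2$, on which the complex volume element acts as $1$. Identify $\iota^*S$ with $i_\theta^*S$ by parallel transport along the normal geodesics, using a Clifford connection. Let $S^\pm$ be the eigenbundles of $c(\nu_\theta)$.

The Dirac operators $S^+\to S^-$ on $Y$ have index zero, since $i_0(Y)$ bounds (cobordism invariance; see [16, Corollary 2]). By Lemma 3 on the mapping torus, there is a family $A_\theta$ of invertible self-adjoint operators on $Y$ that exchange $S^+$ and $S^-$ and have symbols $c(\eta)$, $\eta\in T^*Y$.

Put $(V,V')=(S^+,S^-)$ on $U_j$ for odd $j$ and $(V,V')=(S^-,S^+)$ for even $j$. Then $\gamma^*$ takes sections of $V$ to sections of $V'$. Let $\rho(t)\ge0$ be positive exactly on $(-\frac12,0)\cup(1,\frac32)$, and define
$$
\mathcal A=A_{\theta_j(t)}+\big(\rho\partial_t+\tfrac12\rho'\big)\gamma^*:\ C^\infty(U,V)\to C^\infty(U,V').
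$$

We show that $\mathcal A$ has a properly supported inverse of order zero. For $0<t<1$, it is a family of invertible elliptic operators on $Y$, and we invert it fiberwise. On a component of $U^0/\gamma$, it is the operator
$$A+\rho\partial_t+\tfrac12\rho'$$
in $S^+\oplus S^-$, with $A$ independent of $t$. Regard it as an operator on $Y\times S^1$. It is the sum of an invertible self-adjoint operator and a commuting skew-adjoint one, so it and its adjoint are bounded below in $L^2$. Its symbol $a=c(\eta)+i\rho\tau$ satisfies
$$
a^*a=|\eta|^2+\rho^2\tau^2.\tag{8}
$$
For $\lambda^2=|\eta|^2+\tau^2$, the bracket $\{a,\log\lambda\}$ vanishes where $a=0$, because $\rho'=0$ there. Lemma 2 gives an inverse of order zero. These inverses commute with functions of $t$ that are constant on each interval where $\rho>0$. They therefore patch together to the required inverse.

STEP 3. Call an operator on $U$ *admissible* if, modulo smoothing operators, it has the form $C_1+C_2\gamma^*$, where $C_1,C_2$ are properly supported pseudodifferential operators and $C_2$ is microsupported over $t\notin(0,1)$. Such an operator is pseudodifferential over $0<t<1$, and over $U^0$ it is pseudodifferential on $U^0/\gamma$. So the microlocal calculus, and with it the proof of Lemma 1, applies to admissible operators with $\gamma$-invariant cutoffs.

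Let $T$ be the product of an elliptic operator with symbol $|\xi|^{-1}$ and $\mathcal A$. By (8), we may take
$$
\Sigma=\{\eta=0,\ \tau>0,\ 0\le t\le1\},\qquad\Omega=\{\tau>0,\ -\tfrac12<t<\tfrac32\}.
$$
We obtain admissible operators $P$ and $Q:P\to1_{V'}$, and a parametrix $R$. Each differs from $1_{V'}$ by an operator whose kernel we can take to be supported in $K\times K$, where $K=\{-\frac34\le t\le\frac74\}$.

Add the identity on another copy of $V$ to all three operators. Place them in $\iota^*(S\oplus S)$, with $V'$ and the new copy of $V$ filling the first summand. Each now has the form $e+C$, where $e$ is the projection onto the first summand and $C$ is supported in $K\times K$.

We transfer these operators to $X$. Choose real $\varphi_1,\dots,\varphi_N\in C_c^\infty(U)$ such that $\sum\varphi_a^2=1$ near $K$ and $\iota$ is injective near each $\operatorname{supp}\varphi_a$. Put
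$$\Phi u=\big(\iota_*(\varphi_au)\big)_{a=1}^N\in C^\infty\big(X,(S\oplus S)^N\big).$$
For the density lifted from $X$, we have $\Phi^*\Phi=1$ near $K$. Also $\Phi e=e\Phi$. Hence the map $e+C\mapsto e+\Phi C\Phi^*$ preserves products. It preserves orders, and it takes admissible operators to pseudodifferential operators, because $\iota\gamma=\iota$. We get a projection $P_S$ on $X$ and an operator $Q_S:P_S\to e$ in $\Psi^0$ with a parametrix.

Over $x\in X$, the symbol of $Q_S$ is the direct sum of an identity and the symbols of $Q$ at the points of $\iota^{-1}(x)\cap K$, with points matched by $\gamma$ taken together. Let $\alpha_a$ be the normalized image of $dt$ near $\iota(\operatorname{supp}\varphi_a)$. By (6) and (8), the summand at a point of $\operatorname{supp}\varphi_a$ is bounded below by a constant times $|\xi\wedge\alpha_a|$. So (4) holds for a weight built from the $\alpha_a$, and
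$$
L_S:=\operatorname{Im}\sigma(P_S)\ \approx\ \pi^*S^N.\tag{9}
$$

STEP 4. We claim that the classes $[L_S]$ generate $K(S^*X)/\pi^*K(X)$.

Our Clifford modules are the modules over a bundle $\mathcal C$ of matrix algebras, the quotient of the Clifford bundle in which the volume element is $1$. The symbol $\sigma(P_S)$ is a matrix over $\pi^*\mathcal C$ that does not depend on $S$. It therefore defines a functor $S\mapsto L_S$ over every closed subset $X'\subset X$, and over products of such subsets with spheres. Together with $\pi^*$, this gives homomorphisms
$$
K^*(X')\oplus K_*\big(C(X',\mathcal C)\big)\longrightarrow K^*(S^*X|_{X'})\tag{10}
$$
that commute with the Mayer–Vietoris sequences.

Let $X'$ be a generic point $x$, and let $S$ be the irreducible module there. A pair of preimages of $x$ with $t\notin[0,1]$ contributes a trivial bundle to $L_S$, since $\sigma(T)$ is invertible there on $\operatorname{supp}\psi$ and $\psi$ can be deformed to $0$. A preimage with $0<t<1$ contributes the bundle on $S^{n-1}$ clutched by $c(\eta):V\to V'$. By [3], its reduced class is a generator of $\widetilde K(S^{n-1})=\mathbb Z$. The sign depends only on the parity of $j$, and it changes with the parity. By (7), the reduced class of $L_S$ is a generator.

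So (10) is an isomorphism for this point. Since $X$ is connected, it is an isomorphism for every contractible subcomplex. By the five lemma and induction over a triangulation, it is an isomorphism for $X$. This proves the claim.

STEP 5. Choose finitely many modules $S$ whose classes $[L_S]$ generate the quotient. Let $r_0$ exceed the ranks of these bundles $L_S$ by $n$. Since $\dim S^*X=2n-1$, a bundle $L$ of rank at least $r_0$ contains any one of the bundles $L_S$ or $\pi^*S^N$ as a direct summand. By (9), we can exchange one for the other without changing the equivalence class of $L$. This changes its class in the quotient by $\pm[L_S]$.

After finitely many exchanges, $[L]\in\pi^*K(X)$. Bundles of rank at least $n$ on $S^*X$ are determined by their $K$-classes, and every class of such rank on $X$ is represented by a bundle. So the resulting bundle is lifted from $X$. ∎

## 5. Existence of well-posed problems

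### 5.1. Main theorems

**Theorem 4** (existence of well-posed local problems). *Let $\dim M\ge3$, and let $X=\partial M$ be orientable.*

1. *If $\dim M$ is $3$ or $4$, every elliptic differential operator on $M$ has a well-posed local boundary value problem.*
2. *In any dimension, there is a number $N(X)$ such that this holds for every elliptic differential operator with $m\operatorname{rank}E\ge N(X)$.*

*Proof.* By Proposition 1 and Theorem 1, it suffices to show that $L_+(D)\approx\pi^*G$ over each component of $X$. For odd $n$, this is Theorem 2 or Theorem 3.

Let $n$ be even, and put $\mathcal T=T^*M|_X$. The symbol $\sigma(D)$ is equivariant for the action $\xi\mapsto-\xi$ of $\mathbb Z_2$ on $\mathcal T$, with $\mathbb Z_2$ acting on $F$ by $(-1)^m$. By Karoubi's theorem [11, Theorem 1.3 and the proof of Theorem 3.2], the group $K_{\mathbb Z_2}(\mathcal T)$ is generated by the symbols $c(\xi):S^0\to S^1$ of graded Clifford modules.

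The bundle $\mathcal T$ is oriented and has odd rank. Its volume element is therefore odd and commutes with $c(\xi)$. Composition with it turns each generator into a self-adjoint symbol, which has class zero in $K(\mathcal T)$. Thus $[\sigma(D)|_X]=0$. By [16, Theorem 4], this is equivalent to $[L_+(D)]\in\pi^*K(X)$.

It follows that $L_+(D)\cong\pi^*G$ if the rank is at least $n$. For $n=2$ this holds for every rank, because bundles on the three-manifold $S^*X$ are determined by their rank and first Chern class. ∎

In particular, the direct sum of sufficiently many copies of any elliptic differential operator on such a manifold has a well-posed local problem, even when its Atiyah–Bott obstruction has infinite order.

**Theorem 5** (the index and unique solvability). *Under the assumptions of Theorem 4, the problem can be chosen with any prescribed index. Suppose also that $Z^*=0$ and that no nonzero solution of $Du=0$ has zero Cauchy data on a whole component of $X$. Then $B$ can be chosen so that problem (1) is well posed and has a unique smooth solution for all smooth $f$ and $g$.*

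For connected $X$, these additional assumptions are also necessary.

*Proof.* Trivialize $G$ over a ball, and compose $B$ with powers of the operator of Lemma 4, or of its adjoint, acting on one component. This gives any index and preserves the existence of a parametrix.

Under the additional assumptions, $D$ is onto and $\ker D\cong H$. Take a problem of index zero. Suppose that its kernel contains $u\ne0$. Then some smooth $v\ne0$ annihilates $Q_B(H)$. On a component of $X$ where $v\ne0$, choose an open set $O$ on which $ju$ has no zeros.

There are arbitrarily large $k$ for which $\Lambda^{-2k}v$ does not vanish identically on $O$. Otherwise, letting $k\to\infty$, we would find successively that all the components of $v$ in the eigenspaces of $\Lambda^2$ vanish on $O$. This contradicts unique continuation for $\Lambda^2$.

Choose such a $k$ and a bundle homomorphism $a$ with $\langle a\,ju,\Lambda^{-2k}v\rangle\ne0$. Replace $B$ by the differential operator
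$$\Lambda^{2k}B+za=\Lambda^{2k}(B+z\Lambda^{-2k}a).$$
Let $\ell$ be the order of the parametrix of $Q_B$. For large $k$, the perturbation $z\Lambda^{-2k}Q_a$ has order $-\ell-1$, so a parametrix still exists. The operator $Q_B$ is Fredholm from the Banach space $\{h\in P_DH^{-\ell}:Q_Bh\in L^2\}$ to $L^2$, with smooth kernel and cokernel, and the perturbation is compact. For small $z\ne0$, the index remains zero and the dimension of the kernel decreases. Finitely many such steps make the problem invertible. ∎

**Corollary 1.** *On a compact connected oriented four-manifold with nonempty boundary, every operator of Dirac type has a uniquely solvable, well-posed local boundary value problem. This includes the signature operator and the chiral $\mathrm{Spin}^c$ Dirac operators.*

Indeed, these operators and their adjoints have the unique continuation property.

### 5.2. The two-dimensional case

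**Theorem 6.** *If $\dim M=2$, an elliptic differential operator has a well-posed local problem if and only if it satisfies the Atiyah–Bott condition, that is, $L_+(D)$ has the same rank in the two cotangent directions over each boundary circle.*

*Proof.* If the ranks agree, then $L_+(D)\cong\pi^*G$, and Theorem 1 applies.

Conversely, let (1) be well posed, and put $Q=Q_B$. Then $Q(H)$ has finite codimension. Estimate (2) gives, for some $\ell$ and all large $s$,
$$
\|h\|_s\le C_s(\|Qh\|_{s+\ell}+\|h\|_0),\qquad h\in H.\tag{11}
$$
Fix a cotangent direction over an interval, and orient the coordinate $x$ accordingly. Let $r$ be the rank of $L_+(D)$ there. Microlocally, $Q$ is a matrix of classical operators with $r$ columns and $\operatorname{rank}G$ rows. If an entry is not smoothing, it is elliptic of some order on a smaller interval. Gaussian elimination on successively smaller intervals reduces $Q$, by microlocally invertible factors of finite order, to $\operatorname{diag}(1_k,0)$.

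Suppose that $k<r$. Apply the right factor to sections $e^{i\lambda x}\varphi(x)$ supported in the interval and in the last $r-k$ components. We obtain $h_\lambda\in H$ such that $Qh_\lambda=O(\lambda^{-\infty})$ in $C^\infty$, while
$$\|h_\lambda\|_0\le C\lambda^{N},\qquad\|h_\lambda\|_s\ge c_s\lambda^{s-N},$$
with $N$ independent of $s$. This contradicts (11).

Suppose that $k<\operatorname{rank}G$. In the same way, we obtain sections $v_\lambda$ with $\|v_\lambda\|_0=1$, polynomially bounded Sobolev norms, and $Q^*v_\lambda=O(\lambda^{-\infty})$. Letting $\varphi$ vary in a space of dimension greater than the codimension of $Q(H)$, we can take $v_\lambda\in Q(H)$. By (11) and compactness, $v_\lambda=Qh_\lambda$ for some $h_\lambda\in L^2$ of polynomially bounded norm. Then
$$1=\langle h_\lambda,Q^*v_\lambda\rangle=O(\lambda^{-\infty}),$$
which is impossible.

Hence $r=k=\operatorname{rank}G$ in both directions. ∎
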